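\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Solitons in Nonlinear Systems and Eigen-states in Arbitrary Quantum Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bounded one-dimensional quantum wells are generated by static solutions of coupled nonlinear Schr\"odinger equations, when any number of components, including a continuum, is allowed. A well is generated if and only if the integral of $\arcsin r(E)$ over the energies above the ground level is finite, where $r$ is the modulus of its reflection amplitude. The criterion is the same for attractive and repulsive interactions, and the integral gives the exact minimal density in both cases. We also classify all solutions that generate a given well. For an integrable well, the criterion says that its Fourier transform is integrable. Every smooth, rapidly decreasing well is generated by an attractive and by a repulsive soliton made of the same eigen-states, with explicit weights. The minimal backgrounds of $\sech^2$ wells of any depth are found in closed form. The known correspondence between solitons and eigen-states is thus extended from reflectionless wells to the largest class of bounded wells for which it can hold.
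\end{abstract}
\maketitle

\section{Introduction}

Coupled nonlinear Schr\"odinger (NLS) equations describe multi-component Bose-Einstein condensates and partially coherent light in Kerr media. In a static soliton the total density acts as a quantum well, and each component is an eigen-state of that well \cite{Nogami,NA}. Zhao, Yang and Yang \cite{ZYY} used this to relate $N$-component solitons to the wells $-\frac{N(N-1)}{2}f\sech^2(\sqrt f x)$, and found that attractive and repulsive interactions share the same eigen-states. Asymmetric multi-valley dark solitons were constructed later \cite{Qin}. The real, finite-mass static solutions of the attractive system have recently been classified for every $N$ \cite{GLW,CGLW}, following the case $N=2$ \cite{FGL}. Solutions with finite-gap wells are known \cite{CEEK}, and so are solitons with a continuum of radiation modes \cite{Christodoulides,Coskun,SAA}. As far as we know, the wells in all these constructions are reflectionless.

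Two older results suggest that other wells may occur. In the classical limit, a potential can be made self-consistent by choosing the population of the trapped orbits \cite{BGK,Hasegawa}. In the quantum problem, trace formulas express decaying or periodic wells through squared eigenfunctions, which leads to infinite systems of coupled oscillators \cite{MT,DT,DLT}. For a decaying well with reflection, however, the trace formula contains complex squares with complex weights, whereas a physical density is a sum of squared moduli with positive weights and a finite total.

In this paper we find exactly when such weights exist, and we find all of them. Let $U$ be a real, bounded, measurable function, which we call a well whatever its shape. Let $E_0$ be the bottom of the spectrum of $H=-\frac12\partial_x^2+U$, and let $r(E)\in[0,1]$ be the modulus of the reflection amplitude, defined for every such well in Eq.~(\ref{r}). Put
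\begin{equation}\label{B}
B=\frac2\pi\int_{E_0}^\infty \arcsin r(E)\,dE .
\end{equation}
A soliton that generates $U$ has a total density of the form
\begin{equation}\label{level}
\rho(x)=b-\gamma\,[U(x)-E_0],
\end{equation}
where $\gamma=1$ for attractive and $\gamma=-1$ for repulsive interactions. We call the constant $b$ its level. The main result is the following. \emph{For either sign of $\gamma$, the well $U$ is generated by a static soliton if and only if $B<\infty$. There is then no soliton with $b<B$, exactly one with $b=B$, and infinitely many with any given $b>B$.} Solitons are counted here by their energy-resolved densities, defined in Sec.~II. The main consequences are listed in Table~I.

The paper is arranged as follows. Sec.~II relates the density of a soliton to the Green function of its well. Secs.~III and IV give all solitons for attractive and for repulsive interactions. Sec.~V treats localized wells explicitly, and Sec.~VI treats periodic and disordered wells. Sec.~VII contains the conclusion.

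\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Quantum well & Solitons exist & Attractive case & Repulsive case\\
\hline
any bounded $U$ & iff $B<\infty$ & $b\ge B$ & $b\ge B$\\
integrable $U$ & iff $\hat U\in L^1$ & $\rho_\infty\ge\rho_*$ & $\rho_\infty\ge\rho_*+2|E_0|$\\
$-\frac{\ell(\ell+1)}2 f\sech^2(\sqrt f x)$ & for all $\ell>0$ & $\rho_\infty\ge\frac f2\delta(1-\delta)$ & $\rho_\infty\ge\frac f2\delta(1-\delta)+\ell^2f$\\
periodic $U$ & iff $\Delta<\infty$ & $b\ge\Delta$ & $b\ge\Delta$\\
\hline
\end{tabular}
\caption{The wells generated by static solitons, and the exact ranges of density. Here $\hat U$ is the Fourier transform of $U$, $\rho_\infty$ is the background density, $\rho_*$ is given by Eq.~(\ref{rhostar}), $\delta$ is the fractional part of $\ell$, and $\Delta$ is the total length of the spectral gaps. The wells of Ref.~\cite{ZYY} have $\ell=N-1$.}
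\end{table}

\section{A relation between the soliton density and the Green function of the quantum well}

In dimensionless units the coupled NLS equations are
\begin{equation}\label{NLS}
i\partial_t\psi_\alpha+\tfrac12\partial_x^2\psi_\alpha+\gamma\rho\,\psi_\alpha=0,\qquad
\rho=\int|\psi_\alpha|^2\,d\nu(\alpha).
\end{equation}
The label $\alpha$ runs over any $\sigma$-finite measure space, and all quantities are measurable in $\alpha$. Counting measure on $N$ points gives the $N$-component system. A continuous label describes partially coherent waves.

By a static soliton we mean any solution $\psi_\alpha=\phi_\alpha(x)e^{-i\mu_\alpha t}$ with real $\mu_\alpha$ and bounded $\rho$, localized or not. It generates the well $U$ if $U+\gamma\rho$ is constant almost everywhere, which is Eq.~(\ref{level}). Equation (\ref{NLS}) then reads
\begin{equation}\label{LS}
H\phi_\alpha=E_\alpha\phi_\alpha,\qquad E_\alpha=\mu_\alpha+E_0+\gamma b .
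\end{equation}
The eigen-states need not be normalizable. The energy-resolved density is the measure
\[
\sigma_x(J)=\int_{E_\alpha\in J}|\phi_\alpha(x)|^2\,d\nu(\alpha),\qquad \sigma_x(\mathbb R)=\rho(x).
\]
We identify two solitons when they have the same $\sigma_x$ for all $x$. This disregards phases, and also the sharing of one eigen-state among several components, as in the degenerated solitons of Ref.~\cite{ZYY}.

We need a local bound. On any unit interval $I$, a solution of $H\phi=E\phi$ satisfies
\begin{equation}\label{local}
\sup_I\Big(|\phi|^2+\frac{|\phi'|^2}{1+|E|}\Big)\le C\int_I|\phi|^2dx ,
\end{equation}
with $C$ independent of $I$, and uniform for $E$ bounded below. For bounded $E$, real or complex, this is the usual interior estimate. For large $E=k^2/2$, variation of constants shows that $(\phi,\phi'/k)$ differs on $I$ from a free wave by a relative error $O(1/k)$, and free waves satisfy the bound.

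Since $\int\rho\,(1+x^2)^{-1}dx<\infty$, Eq.~(\ref{local}) shows that almost every $\phi_\alpha$ is polynomially bounded. By Shnol's theorem \cite{Simon}, the energy of a nonzero polynomially bounded solution lies in the spectrum. Hence $\sigma_x$ is supported in $[E_0,\infty)$.

\emph{The density and the Green function.} Let $c(x,z)$ and $s(x,z)$ solve $Hu=zu$, with $c=s'=1$ and $c'=s=0$ at $x=0$. For $\im z>0$, let $u_\pm=c\pm m_\pm(z)s$ be the solutions that are square integrable at $\pm\infty$. The Weyl functions $m_\pm$ and the diagonal Green function
\begin{equation}\label{G}
G(x,z)=\langle x|(H-z)^{-1}|x\rangle=-\frac{2u_+u_-}{m_++m_-}
\end{equation}
are analytic in $z$ and have positive imaginary parts \cite{Teschl}. We compare $G$ with
\begin{equation}\label{F}
F(x,z)=1+\frac\gamma2\int\frac{\sigma_x(dE)}{E-z}.
\end{equation}
For finitely many components, generating functions of this type are a standard tool for integrable oscillators \cite{Moser,CEEK}.

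If $u$ and $v$ are solutions at energy $z$, then $w=uv$ and $p=u'v'$ satisfy
\begin{equation}\label{Appell}
w''=2p+4(U-z)w,\qquad p'=2(U-z)w' .
\end{equation}
This is a linear system of order three, so its solutions $w$ form the space $S_z$ spanned by $c^2$, $cs$ and $s^2$. The pair $w_\alpha=|\phi_\alpha|^2$, $p_\alpha=|\phi_\alpha'|^2$ solves it at energy $E_\alpha$. The bound (\ref{local}) justifies differentiating Eq.~(\ref{F}) under the integral, which gives $F''=2P+4(U-z)F$ with
\[
P=\frac\gamma2\int\Big(\frac{p_\alpha}{E_\alpha-z}+2w_\alpha\Big)d\nu-2(U+\gamma\rho)+2z .
\]
The integrand has derivative $2(U-z)w_\alpha'/(E_\alpha-z)$, and $U+\gamma\rho$ is constant. Thus $P'=2(U-z)F'$, and $F(\cdot,z)\in S_z$.

Write $F=\beta_+u_+^2+\beta_0u_+u_-+\beta_-u_-^2$. By Eq.~(\ref{local}), $u_+$ and $u_+'$ tend to zero at $+\infty$. The solution $u_-$ is unbounded there, since otherwise $u_-'$ would be bounded too and the Wronskian would vanish. But $F$ is bounded in $x$, so $\beta_-=0$. In the same way $\beta_+=0$. Therefore
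\begin{equation}\label{FDG}
F(x,z)=D(z)\,G(x,z),
\end{equation}
with $D$ independent of $x$.

\emph{The phase of the Green function.} Following Gesztesy and Simon \cite{GS}, let $\xi(x,E)=\pi^{-1}\arg G(x,E+i0)\in[0,1]$. It vanishes for $E<E_0$, and $\arg G(x,z)$ is the Poisson integral of $\pi\xi$. For almost every $E$ the limits $m_\pm=m_\pm(E+i0)$ are finite and have a nonzero sum. The modulus of the reflection amplitude is \cite{GNP}
\begin{equation}\label{r}
r(E)=\Big|\frac{\overline{m_+}+m_-}{m_++m_-}\Big|,\qquad 1-r^2=\frac{4\im m_+\im m_-}{|m_++m_-|^2}.
\end{equation}
For $E>E_0$ we put
\[
\zeta(x,E)=\xi(x,E)-\tfrac12,\qquad \omega(E)=\pi^{-1}\arcsin r(E),
\]
and for $E<E_0$ we put $\zeta=\omega=0$. Thus $B=2\int\omega\,dE$. Bounds on $\zeta$ in terms of the reflection amplitude go back to Ref.~\cite{GHS}. We need its exact range:
\begin{equation}\label{range}
\sup_x\zeta(x,E)=\omega(E),\qquad \inf_x\zeta(x,E)=-\omega(E)\qquad\text{for almost every }E.
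\end{equation}

To prove this, let $E>E_0$. The lowest Dirichlet eigenvalue on a long interval is then below $E$, so every real solution at energy $E$ has a zero, by Sturm comparison. In other words, \emph{the vector $Y(x,E)=(c,s)^T$ meets every line through the origin of $\mathbb R^2$ as $x$ varies.}

Suppose that $\im m_+>0$, and set $R=-(\overline{m_+}+m_-)/(m_++m_-)$, so that $|R|=r$. Comparing values and derivatives at $x=0$ gives
\begin{equation}\label{scatt}
\frac{2i\im m_+}{m_++m_-}\,u_-=\overline{u_+}+Ru_+,\qquad\text{hence}\qquad
G(x,E+i0)=\frac{i|u_+|^2}{\im m_+}\Big(1+R\,\frac{u_+^2}{|u_+|^2}\Big).
\end{equation}
By the property of $Y$, the factor $u_+^2/|u_+|^2$ covers the unit circle. The argument of $1+re^{i\theta}$ has supremum $\arcsin r$ and infimum $-\arcsin r$, which gives Eq.~(\ref{range}). The case $\im m_->0$ is symmetric. If both $m_\pm$ are real, then $r=1$ and $G$ is real. It changes sign at a zero of $u_+$, so $\zeta$ takes both values $\pm\frac12$.

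In all cases $\zeta$ is continuous in $x$ away from the isolated zeros of $G$, so rational $x$ suffice in Eq.~(\ref{range}). We may therefore combine Eq.~(\ref{range}) with statements that hold, for each $x$, at almost every $E$.

We also need the trace formula of Ref.~\cite{GS}, in a form that is quickly derived. Let $z=E_*+iy$ with $E_*$ real, and $\kappa=(1-i)\sqrt y$. Expand the resolvent in powers of $U-E_*$ about the free kernel $e^{-\kappa|x-x'|}/\kappa$. Each order gains a factor $O(1/y)$. At every Lebesgue point $x$ of $U$, the first two terms give
\begin{equation}\label{asym}
\kappa\,G(x,E_*+iy)=1+\frac{U(x)-E_*}{2iy}+o(1/y),\qquad y\to\infty .
\end{equation}
Take $E_*=E_0$ and $K_y(E)=y^2/[(E-E_0)^2+y^2]$. The Poisson formula yields
\begin{equation}\label{trace}
\int\zeta(x,E)K_y(E)\,dE=y\Big[\arg G(x,E_0+iy)-\frac\pi4\Big]\longrightarrow\frac{E_0-U(x)}2 .
\end{equation}

\emph{The phase of $F$.} We use the exponential representation of Ref.~\cite{AD}. For either sign of $\gamma$, the identity
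\begin{equation}\label{exp}
1+\frac\gamma2\int\frac{\sigma(dE)}{E-z}=\exp\Big[\gamma\int\frac{\eta(E)\,dE}{E-z}\Big]
\end{equation}
is a one-to-one correspondence between finite positive measures $\sigma$ and integrable functions $\eta$ with $0\le\eta\le1$, and $\sigma(\mathbb R)=2\int\eta\,dE$. Let $\eta(x,E)$ correspond to $\sigma_x$.

The difference $\arg F-\arg G$ lies in $(-\pi,\pi)$ for $\gamma=1$ and in $(-2\pi,0)$ for $\gamma=-1$. By Eq.~(\ref{FDG}) it equals $\arg D$ modulo $2\pi$, so it is independent of $x$. Taking boundary values, we can write
\begin{equation}\label{eta}
\eta(x,E)=\gamma\zeta(x,E)+\omega(E)+\tau(E),
\end{equation}
with $\tau$ independent of $x$. By Eq.~(\ref{range}), the condition $0\le\eta\le1$ for all $x$ is equivalent to
\begin{equation}\label{tau}
0\le\tau(E)\le1-2\omega(E).
\end{equation}
Multiply Eq.~(\ref{eta}) by $K_y$, integrate, and let $y\to\infty$. The left side tends to $\rho(x)/2$. On the right we use Eq.~(\ref{trace}) for $\zeta$ and monotone convergence for $\omega+\tau$. With Eq.~(\ref{level}) this gives
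\begin{equation}\label{sum}
b=B+2\int\tau(E)\,dE .
\end{equation}
\emph{Thus $B$ is finite, $\tau$ is integrable and $b\ge B$ for every static soliton.} The function $\tau$ determines the soliton through Eqs.~(\ref{exp}) and (\ref{eta}). It remains to find which functions $\tau$ occur.

\section{Solitons of NLS with attractive interactions generated from an arbitrary quantum well}

Let $\gamma=1$. Since $\sigma_x$ is supported in $[E_0,\infty)$, we have $F\ge1$ on $(-\infty,E_0)$. Hence
\begin{equation}\label{att}
\tau(E)=0\qquad\text{for }E<E_0 .
\end{equation}
There is no further restriction. To show this, suppose that $B<\infty$, and take any integrable $\tau$ satisfying Eqs.~(\ref{tau}) and (\ref{att}). We build the soliton in four steps.

\emph{The energy-resolved density.} Define $\eta$ by Eq.~(\ref{eta}). Then $0\le\eta\le2\omega+\tau\le1$, so Eq.~(\ref{exp}) defines $F(x,z)$ and positive measures $\sigma_x$, whose masses $\rho(x)$ are bounded in $x$. The function $F$ is analytic across $(-\infty,E_0)$ and real there, so $\sigma_x$ is supported in $[E_0,\infty)$. By Eq.~(\ref{trace}), $\rho=2\int\eta\,dE$ satisfies Eq.~(\ref{level}), with $b$ given by Eq.~(\ref{sum}).

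By construction, $\arg F-\arg G$ is independent of $x$. Hence $F(x,z)G(0,z)/[F(0,z)G(x,z)]$ is real and analytic in $z$, and so is constant in $z$. Its limit along $z=iy\to i\infty$ is $1$, by Eq.~(\ref{asym}). Thus Eq.~(\ref{FDG}) holds, and $F(\cdot,z)\in S_z$.

\emph{The density at a fixed energy.} Fix a real $E_1$. Choose points $x_1,x_2,x_3$ at which the vectors $(c^2,cs,s^2)$, taken at energy $E_1$, are linearly independent. For $z$ in a disc about $E_1$, every element of $S_z$ is determined by its values at these points. In particular,
\[
F(x,z)=\sum_{j=1}^3L_j(x,z)F(x_j,z),
\]
where $L_j(\cdot,z)\in S_z$ is analytic in $z$ and real for real $z$. Let $J$ be a small open interval about $E_1$. The difference between $L_j(x,z)F(x_j,z)$ and $\frac\gamma2\int_JL_j(x,E)\sigma_{x_j}(dE)/(E-z)$ is analytic across $J$ and real on it. Stieltjes inversion therefore gives
\[
\sigma_x(dE)=\sum_jL_j(x,E)\,\sigma_{x_j}(dE)\qquad\text{on }J .
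\]
Split $[E_0,\infty)$ into countably many disjoint pieces of such intervals, and on each piece put $\nu_0=\sum_j\sigma_{x_j}$. Taking densities with respect to $\nu_0$, we obtain a measurable real symmetric $2\times2$ matrix $M(E)$ such that, for all $x$,
\begin{equation}\label{M}
\sigma_x(dE)=w(x,E)\,\nu_0(dE),\qquad w(x,E)=Y(x,E)^TM(E)\,Y(x,E).
\end{equation}

\emph{Positivity of the weights.} For $\nu_0$-almost every $E$ we have $w\ge0$ at all rational $x$, and hence at all $x$. If $E>E_0$, the vector $Y$ meets every line through the origin, so $M(E)$ is positive semidefinite.

The energy $E_0$ matters only if it is an atom of $\nu_0$, and then $w=w(\cdot,E_0)$ is bounded because $\rho$ is. Suppose that $M(E_0)$ is not positive semidefinite. Since $w\ge0$, it must be indefinite. Then $w=uv$, where $u$ and $v$ are real solutions with Wronskian $W\ne0$. Their zeros are simple and distinct, so $w\ge0$ forces $w>0$. Differentiation gives
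\[
(H-E_0)\sqrt w=\frac{W^2}{8w^2}\sqrt w .
\]
A Schr\"odinger operator with a positive zero-energy solution is nonnegative. Hence $H-E_0\ge W^2/(8\sup w^2)>0$, contrary to the definition of $E_0$. So $M(E_0)$ is positive semidefinite as well.

\emph{The components.} Take $\alpha=(E,j)$ with $j=1,2$, let $\nu$ be $\nu_0$ times counting measure, and set
\begin{equation}\label{sol}
\psi_{E,j}(x,t)=\big[M(E)^{1/2}Y(x,E)\big]_j\;e^{-i(E-E_0-\gamma b)t}.
\end{equation}
These are eigen-states of $H$, and their energy-resolved density is $\sigma_x$ by Eq.~(\ref{M}). Their total density satisfies Eq.~(\ref{level}), so they solve Eq.~(\ref{NLS}).

We conclude that \emph{for $B<\infty$, the attractive solitons generating $U$ correspond one-to-one to the integrable functions $\tau$ that satisfy Eqs.~(\ref{tau}) and (\ref{att}).} By Eq.~(\ref{sum}), only $\tau=0$ has $b=B$. Since $\int_{E_0}^\infty(1-2\omega)\,dE=\infty$, each $b>B$ is reached by infinitely many $\tau$.

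\section{Solitons of NLS with repulsive interactions generated from an arbitrary quantum well}

Let $\gamma=-1$. On $(-\infty,E_0)$ the function $F$ is now either equal to $1$ or strictly decreasing from $1$. It is therefore negative exactly on an interval $(E_0-d,E_0)$ with $0\le d<\infty$. Since $\tau=\eta$ below $E_0$, the number $d$ is independent of $x$, and Eq.~(\ref{att}) is replaced by
\begin{equation}\label{rep}
\tau(E)=0\quad\text{for }E<E_0-d,\qquad \tau(E)=1\quad\text{for }E_0-d<E<E_0 .
\end{equation}

Conversely, suppose that $B<\infty$, and let $\tau$ be integrable and satisfy Eqs.~(\ref{tau}) and (\ref{rep}). Equations (\ref{exp}) and (\ref{eta}) give
\[
F(x,z)=\frac{E_0-d-z}{E_0-z}\exp\Big[-\int_{E_0}^\infty\frac{\eta(x,E)\,dE}{E-z}\Big].
\]
This is again analytic across $(-\infty,E_0)$ and real there, so $\sigma_x$ is supported in $[E_0,\infty)$. That was the only use of Eq.~(\ref{att}), or of the sign of $\gamma$, in the construction of Sec.~III. Hence Eq.~(\ref{sol}) is a repulsive soliton.

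Thus, \emph{for $B<\infty$, the repulsive solitons generating $U$ correspond one-to-one to the integrable functions $\tau$ that satisfy Eqs.~(\ref{tau}) and (\ref{rep}) for some $d\ge0$.} The count at each level is as before, and the main result is proved.

In particular, \emph{attractive and repulsive interactions generate exactly the same wells.} Each such well has one minimal soliton of each kind, with densities
\begin{equation}\label{min}
\rho_{\rm att}=B-(U-E_0),\qquad \rho_{\rm rep}=B+(U-E_0).
\end{equation}
For $U=-f\sech^2(\sqrt fx)$ we have $B=-E_0=f/2$, and these are the scalar bright and dark solitons.

\section{Solitons generated from localized quantum wells with reflection}

Let $U$ be bounded and integrable. The spectrum below zero is discrete, so $r=1$ almost everywhere on $(E_0,0)$. For $E=k^2/2$, let $e_\pm(x,k)$ be the Jost solutions, which behave as $e^{\pm ikx}$ at $\pm\infty$. They are proportional to $u_\pm$. For $k>0$ the usual scattering amplitudes are defined by $Te_-=\overline{e_+}+Re_+$, and comparison with Eq.~(\ref{scatt}) gives $r=|R(k)|$. Hence
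\begin{equation}\label{rhostar}
B=|E_0|+\rho_*,\qquad \rho_*=\frac2\pi\int_0^\infty k\arcsin|R(k)|\,dk .
\end{equation}
The density is $\rho=\rho_\infty-\gamma U$, with background $\rho_\infty=b+\gamma E_0$. \emph{The possible backgrounds are therefore exactly $\rho_\infty\ge\rho_*$ in the attractive case and $\rho_\infty\ge\rho_*+2|E_0|$ in the repulsive case.} A zero background is possible only for $R=0$, in agreement with Refs.~\cite{GLW,CGLW}.

\emph{Wells with a finite threshold.} Let $\hat U(q)=\int e^{-iqx}U\,dx$. The function $a=e^{ikx}e_-$ satisfies
\begin{equation}\label{Volterra}
a(x)=1+\frac1{ik}\int_{-\infty}^x\big(e^{2ik(x-x')}-1\big)U(x')a(x')\,dx',\qquad
\frac{ikR}{T}=\int e^{-2ikx}Ua\,dx .
\end{equation}
One iteration gives, for large $k$,
\[
\frac{ikR}T=\hat U(2k)+\frac{\hat V(2k)}{ik}+O(k^{-2}),\qquad
V(x)=U(x)\Big(\int_x^\infty U-\int_{-\infty}^xU\Big).
\]
Since $V\in L^2$, the last two terms are integrable at infinity, by the Plancherel theorem and the Cauchy-Schwarz inequality. Also $T\to1$ and $r\le\arcsin r\le\pi r/2$. So $\rho_*$ is finite exactly when $\hat U\in L^1$. (Fourier conditions of this kind appear in Rybkin's work on the summability of trace formulas \cite{Rybkin}.)

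Hence \emph{a bounded integrable well is generated by a static soliton if and only if its Fourier transform is integrable.} Gaussian and triangular wells are generated. The square well is not, and neither is any continuous integrable well with $\hat U\notin L^1$.

\emph{The $\sech^2$ well of arbitrary depth.} For $U=-\frac12\ell(\ell+1)f\sech^2(\sqrt fx)$ with real $\ell>0$, one has \cite{Landau}
\[
E_0=-\frac{\ell^2f}2,\qquad \Big|\frac RT\Big|=\frac{\sin\pi\delta}{\sinh(\pi k/\sqrt f)},
\]
where $\delta$ is the fractional part of $\ell$. Expanding $\im\log\frac{1+q}{1-q}$ at $q=e^{-\pi k/\sqrt f+i\pi\delta}$ gives
\[
\arcsin|R|=\arctan\Big|\frac RT\Big|=2\sum_{n\ \rm odd}\frac{\sin n\pi\delta}{n}\,e^{-n\pi k/\sqrt f}.
\]
We integrate term by term, and use $\sum_{n\ \rm odd}n^{-3}\sin n\theta=\pi\theta(\pi-\theta)/8$ for $0\le\theta\le\pi$. The result is
\begin{equation}\label{PT}
\rho_*=\frac{4f}{\pi^3}\sum_{n\ \rm odd}\frac{\sin n\pi\delta}{n^3}=\frac f2\,\delta(1-\delta).
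\end{equation}
With attractive interactions, a background of $f/8$ therefore suffices for every depth.

There are two simple checks. For $0<\ell\le1$, the repulsive threshold $\rho_*+\ell^2f$ equals $|U(0)|$, so the minimal density just touches zero at the centre. For $\ell=N-1$ it equals $(N-1)^2f$. For $N=3$ and $4$, this is the background at which the ground-state amplitude of the repulsive solutions in Ref.~\cite{ZYY} vanishes. Our result shows that no additional components can lower it.

\emph{Explicit solitons with the same eigen-states for both interactions.} Let $U$ be any real Schwartz function. We use the following standard facts \cite{DT}. There are finitely many bound states $\varphi_j$, taken real and normalized, with energies $-\kappa_j^2/2$, where $\kappa_j>0$. The amplitude $R(k)$ decreases rapidly. The function $g=Te_+e_-=-ikG$ is analytic for $\im k>0$ apart from simple poles at $i\kappa_j$, is continuous up to the real axis, and equals $1+O(1/k)$ at infinity. For $\lambda>0$ we choose
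\begin{equation}\label{Lor}
F(x,k^2/2)=\Big[1-\frac{\gamma\rho_\infty}{k(k+i\lambda)}\Big]g(x,k).
\end{equation}
As a function of $z=k^2/2$ in the plane cut along $[0,\infty)$, it satisfies $F(x,\bar z)=\overline{F(x,z)}$, and $F-1=O(|z|^{-1/2})$ at both zero and infinity. Cauchy's formula then gives Eq.~(\ref{F}) with a real measure $\sigma_x$. This measure has atoms at the bound states and density $(2\gamma/\pi)\im F(x,E+i0)$ for $E>0$.

For $k>0$ write $R=|R|e^{2i\theta}$ and $e^{i\theta}e_+=u+iv$ with $u,v$ real. Define the real eigen-states
\[
\chi_\pm(x,k)=\frac{\sqrt{1+|R|}\;u\pm\sqrt{1-|R|}\;v}{\sqrt2}.
\]
From $g=|e_+|^2+Re_+^2$ we get $\re g=\chi_+^2+\chi_-^2$ and $\im g=|R/T|(\chi_+^2-\chi_-^2)$. Near a bound state, $G\sim\varphi_j^2/(-\kappa_j^2/2-z)$. So $\sigma_x$ consists of the atoms $n_j\varphi_j^2$ and the continuum $(n_+\chi_+^2+n_-\chi_-^2)\,dk$, with
\begin{equation}\label{weights}
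n_j=2\gamma\kappa_j+\frac{2\rho_\infty}{\kappa_j+\lambda},\qquad
n_\pm(k)=\frac2\pi\,\frac{\rho_\infty\lambda\pm k|R/T|\,[\gamma(k^2+\lambda^2)-\rho_\infty]}{k^2+\lambda^2}.
\end{equation}

The number $Q=\sup_{k>0}(1+k^2)k|R/T|$ is finite, by Eq.~(\ref{Volterra}) for small $k$ and by the decay of $R$ for large $k$. Take
\[
\lambda>\max\big(1,\;3Q,\;3\sqrt{2|E_0|}\big),\qquad \rho_\infty=\lambda^2/2 .
\]
Then $\kappa_j(\kappa_j+\lambda)<4\lambda^2/9<\rho_\infty$. The second term in the numerator of $n_\pm$ is at most $3Q\lambda^2/2<\rho_\infty\lambda$ in modulus. So all the weights are positive for both signs of $\gamma$.

Finally, Eqs.~(\ref{asym}) and (\ref{Lor}) give $F(x,iy)=1+(U-\gamma\rho_\infty)/(2iy)+o(1/y)$. This fixes the total mass of the positive measure $\sigma_x$:
\begin{equation}
\sum_jn_j\varphi_j^2+\int_0^\infty\big(n_+\chi_+^2+n_-\chi_-^2\big)\,dk=\rho_\infty-\gamma U(x).
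\end{equation}
Therefore the components
\begin{equation}\label{explicit}
\psi_j=\sqrt{n_j}\,\varphi_j(x)\,e^{i(\gamma\rho_\infty+\kappa_j^2/2)t},\qquad
\psi_{k,\pm}=\sqrt{n_\pm(k)}\,\chi_\pm(x,k)\,e^{i(\gamma\rho_\infty-k^2/2)t}
\end{equation}
solve Eq.~(\ref{NLS}). \emph{Every smooth, rapidly decreasing well is generated by an attractive and by a repulsive soliton that have the same eigen-states and eigenvalues and differ only in their weights.}

When $R=0$, we may instead keep $\rho_\infty$ fixed and let $\lambda\to0$. The continuum then collapses to one dark component at zero energy, and $n_j\to2\gamma\kappa_j+2\rho_\infty/\kappa_j$. For example, for $\ell=3$ and $\gamma=1$ the ground-state density becomes $\frac58(\rho_\infty+9f)\sech^6(\sqrt fx)$, as found in Ref.~\cite{ZYY}.

\section{Solitons and eigen-states in more complicated quantum wells}

For a periodic well, the two Bloch solutions in a band are complex conjugates, so $m_-=-\overline{m_+}$ and $r=0$. In a gap the $m_\pm$ are real and $r=1$. Hence \emph{$B$ is the total length $\Delta$ of the gaps, and a periodic well is generated if and only if this length is finite.} For smooth periodic wells, the existence statement is closely related to the identities for band-edge eigenfunctions in Refs.~\cite{MT,DLT}.

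As a check, take $U=m\,{\rm sn}^2(x|m)$, whose band edges are $m/2$, $1/2$ and $(1+m)/2$. Then $B=E_0=m/2$, and Eq.~(\ref{min}) gives $\rho_{\rm att}=m\,{\rm cn}^2$ and $\rho_{\rm rep}=m\,{\rm sn}^2$. These are the familiar periodic waves of the scalar NLS equation.

The correspondence can also be read in the other direction, as a statement about the linear problem. Since $E_0$ lies between the essential infimum and supremum of $U$, Eq.~(\ref{level}) gives $b\le\sup\rho$. So the well of any static soliton satisfies
\begin{equation}
\big|\{E>E_0:\ r(E)=1\}\big|\le B\le\sup_x\rho(x).
\end{equation}
\emph{Such a well transmits waves at all energies above $E_0$, except on a set whose measure is at most the peak density.} If a well has no absolutely continuous spectrum on one half-line, then $\im m_+=0$ or $\im m_-=0$ almost everywhere, and $B=\infty$. This is almost surely the case for bounded nondeterministic ergodic potentials \cite{Kotani}. However weak or smooth they are, no static soliton generates them.

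Finally, the continuum of components cannot be avoided when the reflection is partial. Suppose that $0<r<1$ on a set of positive measure. By Eq.~(\ref{scatt}), there is a rational $x$ with $|\zeta(x,E)|<\omega(E)$ on a set of positive measure. There $0<\eta<1$, so $\im F(x,E+i0)\ne0$ almost everywhere on that set. Thus $\sigma_x$ has an absolutely continuous part, which finitely or countably many components cannot produce.

\section{Conclusion and discussion}

We have determined all bounded wells that are generated by static solutions of the coupled NLS equations, and all the solutions that generate each of them. One number, the integral $B$ of Eq.~(\ref{B}), decides existence and fixes the minimal density for both attractive and repulsive interactions. The agreement between the two interactions, observed in Ref.~\cite{ZYY} for one sequence of $\sech^2$ wells, thus holds for every bounded well. For a localized well, reflection does not rule out a soliton. It raises the smallest possible background by exactly $\rho_*$. Moving solitons follow from the static ones by a Galilean transformation.

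The results concern existence and classification, and we have not studied stability. Far from the well, the solitons (\ref{explicit}) have a Lorentzian momentum distribution of half-width $\lambda$. In our units, a uniform background of this type is free of modulational instability in the attractive case when $\rho_\infty\le\lambda^2$ \cite{Hall}, and our choice of parameters satisfies this. Whether the solitons themselves are stable is left open. Complex wells, such as the Parity-Time symmetric example of Ref.~\cite{ZYY}, are not covered, because our argument uses the positivity of $\im G$.

\end{document}
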